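\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\let\rel\mathbf
\let\eps\varepsilon
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sphere}{\mathcal S}
\newcommand{\NP}{\textsf{\upshape NP}}
\DeclareMathOperator{\PCSP}{PCSP}
\newcommand{\size}[1]{\lvert #1\rvert}
\newcommand{\Bip}[1]{\mathsf{Hom}(\rel K_2,#1)}
\newcommand{\gBip}[1]{\lvert\Bip{#1}\rvert}

\begin{document}

\title{Weights and lists in promise graph homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The promise graph homomorphism problem $\PCSP(\rel H,\rel G)$ asks to tell
  $\rel H$-colourable graphs from graphs that are not $\rel G$-colourable.
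  Krokhin, Opršal, Wrochna, and Živný proved that it is \NP-hard whenever
  $\rel H$ is non-bipartite and the homomorphism complex of $\rel G$ has a
  $\ZZ_2$-map to the circle. We give a short, self-contained proof of this
  theorem by a direct reduction from 3-colouring. It uses no fundamental
  groups, no minions, and neither the PCP theorem nor its combinatorial
  substitute due to Barto and Kozik.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the hardness of colouring a graph that is known to have a
much better colouring than the one required. For example, a homomorphism to a
long odd cycle is far more restrictive than a 3-colouring, yet it is \NP-hard
to 3-colour graphs that have such a homomorphism \cite{KO19}.

In general, one fixes two graphs with a homomorphism $\rel H\to\rel G$, and
$\PCSP(\rel H,\rel G)$ is the problem of distinguishing graphs that map to
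$\rel H$ from graphs that do not map to $\rel G$. Brakensiek and Guruswami
\cite{BG21} conjectured \NP-hardness whenever both graphs are loopless and
non-bipartite; the case $\rel H=\rel G$ is the Hell--Nešetřil theorem
\cite{HN90}. Our subject is the main topological theorem of Krokhin, Opršal,
Wrochna, and Živný. The terms in it are defined in
Section~\ref{sec:preliminaries}.

\begin{theorem}[{\cite[Theorem 1.4]{KOWZ23}}]\label{thm:main}
  Suppose that $\rel H$ and $\rel G$ are loopless non-bipartite graphs, that
  $\rel H\to\rel G$, and that $\gBip{\rel G}$ admits a $\ZZ_2$-map to
  $\Sphere^1$. Then $\PCSP(\rel H,\rel G)$ is \NP-hard.
\end{theorem}

\subsection*{Related work}

The earlier proofs have two stages. The first assigns a degree to each
coordinate of a homomorphism $\rel C_k^n\to\rel G$. It shows that degrees add
up when coordinates are identified, and that the number of non-zero degrees is
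positive and bounded. Krokhin and Opršal \cite{KO19} did this for
$\rel G=\rel K_3$ by computing with groups of chains. The general case
\cite{WZ20,KOWZ23} passes from graphs through complexes and spaces to
fundamental groups, keeping track of products and identifications of
coordinates on the way. Beikmohammadi and Bulatov \cite{BB25} developed a
discrete version based on edge-path groups.

The second stage invokes a general hardness criterion, that of bounded
essential arity \cite{AGH17,BBKO21}. It was first derived from the hardness of
Gap Label Cover, and so from the PCP theorem and parallel repetition. Barto
and Kozik \cite{BK22} replaced these by their combinatorial gap theorem, which
recovers a solution from short, weakly consistent lists of partial solutions.
The degree analysis followed by \cite{BK22} is the simplest complete proof of
Theorem~\ref{thm:main} known to us.

Beyond the circle, Avvakumov, Filakovský, Opršal, Tasinato, and Wagner
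\cite{AFOTW25} proved hardness for $\rel G=\rel K_4$, using equivariant
obstruction theory and the same criterion. Hardness of
$\PCSP(\rel K_3,\rel K_c)$ for all $c\geq 3$ has recently been announced
\cite{Ope26}; that statement does not cover longer odd cycles in the role of
$\rel H$. The results of \cite{KOWZ23} on approximate colouring are separate
from Theorem~\ref{thm:main}, and we do not treat them.

\subsection*{Our contributions}

We prove Theorem~\ref{thm:main} in full from two textbook facts: 3-colouring
is \NP-hard, and a continuous map from a simplex to the circle has a
continuous argument. Both stages become simpler.

\subsubsection*{Weights}
We use the $\ZZ_2$-map only once, to put odd integer weights on the edges of
$\rel G$ (Definition~\ref{def:weighting}). Rather than define a degree for
each coordinate, we weigh the closed walks $0,\eps,2\eps,\dots,k\eps$ in
$\rel C_k^n$, where $\eps$ is a vector of signs. The resulting function of
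$\eps$ is odd-valued, bounded, and compatible with identifying coordinates,
all directly from its definition. Reordering the steps of a walk shows that it
is linear.

The coefficients of this function play the role of the degrees of
\cite{KO19}, and the plan of decoding from the non-zero ones is theirs. Edge
weights that cancel around 4-cycles are also a known device: compare the
weights used for recolouring in \cite{CHJ09} and the signatures of odd cycles
in \cite{STW16}.

\subsubsection*{Lists}
Our reduction is essentially that of \cite{BK22}, with one power of $\rel C_k$
for each small set of vertices. The saving is in its analysis. The gap theorem
is designed for lists in which only \emph{some} member of the list of a set
need extend to a member of the list of a larger set. In the lists that arise
here, \emph{every} member extends. List sizes are therefore monotone, and a
solution can be read off where they stop growing (Lemma~\ref{lem:lists}). This
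is a counting analogue of the flat extension argument for moment matrices
\cite{CF96}, a version of which Guruswami, Ren, and Tang \cite{GRT26} used to
prove hardness of a rank problem.

\subsubsection*{Applications}
The reduction depends on $\rel G$ only through a bound $M$ on the weights, so
what we prove is the following.

\begin{theorem}\label{thm:weights}
  For all odd $k\geq 3$ and all integers $M\geq 1$, it is \NP-hard to
  distinguish graphs that map to $\rel C_k$ from graphs that have no
  $M$-weighting.
\end{theorem}

The concrete targets $\rel G$ treated in \cite{KOWZ23} are $\rel K_3$, the
circular cliques $\rel K_{p/q}$ with $2<p/q<4$, and square-free graphs. One
reduction now handles all of them at once, without any topology.

\begin{corollary}\label{cor:examples}
  For all odd $k\geq 3$, it is \NP-hard to distinguish graphs that map to
  $\rel C_k$ from graphs that map to no square-free graph and to no
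  $\rel K_{p/q}$ with $2<p/q<4$.
\end{corollary}

\subsubsection*{The organisation of the paper}
Section~\ref{sec:preliminaries} fixes the notation.
Section~\ref{sec:weights} contains two lemmas on weights.
Section~\ref{sec:lists} contains the lemma on lists and the proofs of the
statements above.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Graphs and homomorphisms}

Graphs are finite and undirected, and may have loops unless we say otherwise.
We treat $E(G)$ as a symmetric set of ordered pairs. A \emph{homomorphism} is
a map on vertices that sends edges to edges, and $\rel H\to\rel G$ means that
one exists. Hardness is under polynomial-time many-one reductions. Deciding
whether a loopless graph is 3-colourable is \NP-hard \cite{GJS76}.

The cycle $\rel C_k$ has vertex set $\ZZ_k$ and edges $(i,i\pm1)$. For a
finite non-empty set $A$, the \emph{power} $\rel C_k^A$ has as vertices all
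functions $x\colon A\to\ZZ_k$, and as edges all pairs $(x,x+\eps)$ with
$\eps\in\{\pm1\}^A$. We call $\eps$ the \emph{step} of this edge.

The \emph{circular clique} $\rel K_{p/q}$ has vertices $0,\dots,p-1$, with $u$
adjacent to $v$ when $q\leq\size{u-v}\leq p-q$. A graph is \emph{square-free}
if it has no loops and no subgraph $\rel C_4$.

\subsection{The homomorphism complex}

For a loopless graph $\rel G$, the simplicial complex $\Bip{\rel G}$ has
vertex set $E(G)$. Its faces are the non-empty subsets of products
$U\times V\subseteq E(G)$. Its geometric realisation $\gBip{\rel G}$ carries
the involution $p\mapsto -p$ that linearly extends $(u,v)\mapsto(v,u)$. We
view $\Sphere^1$ as the unit circle in $\mathbb C$. A \emph{$\ZZ_2$-map}
$s\colon\gBip{\rel G}\to\Sphere^1$ is a continuous map with $s(-p)=-s(p)$.

Every continuous map $s$ from a simplex to $\Sphere^1$ has a \emph{lift}, that
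is, a continuous real function $\theta$ with $s=e^{i\pi\theta}$
\cite[Proposition 1.33]{Hat02}.

\section{Weights}\label{sec:weights}

Given a function $w\colon E(G)\to\ZZ$, the \emph{weight} of a walk
$v_0,\dots,v_\ell$ is $\sum_{j=1}^{\ell}w(v_{j-1},v_j)$.

\begin{definition}\label{def:weighting}
  An \emph{$M$-weighting} of a graph $\rel G$ is a function $w$ from $E(G)$ to
  the odd integers in $[-M,M]$ such that
  \begin{enumerate}
    \item[(W1)] $w(v,u)=-w(u,v)$ for every edge $(u,v)$, and
    \item[(W2)] any two walks of the form $u,v,u'$ and $u,v',u'$ have the same
      weight.
  \end{enumerate}
\end{definition}

By (W1), a graph with a loop has no weighting. Weightings \emph{pull back}: if
$f\colon\rel I\to\rel G$ is a homomorphism and $w$ is an $M$-weighting of
$\rel G$, then $(x,y)\mapsto w(f(x),f(y))$ is an $M$-weighting of $\rel I$.

\subsection{From topology to weights}

\begin{lemma}\label{lem:weighting}
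  If $\rel G$ is loopless and there is a $\ZZ_2$-map
  $s\colon\gBip{\rel G}\to\Sphere^1$, then $\rel G$ has an $M$-weighting for
  some $M$.
\end{lemma}

\begin{proof}
  The edges leaving a non-isolated vertex $u$ form a face. Choose a lift
  $\theta_u$ of $s$ on this face, and put
  \[
    w(u,v)=\theta_u(u,v)-\theta_v(v,u).
  \]
  This is an odd integer because $s(u,v)=-s(v,u)$, and (W1) is clear. Let $M$
  bound the finitely many values $\size{w(u,v)}$.

  For (W2), choose a lift $\theta$ of $s$ on the face
  $\{u,u'\}\times\{v,v'\}$. Let $x\in\{u,u'\}$ and $y\in\{v,v'\}$. The function
  $\theta_x(p)-\theta(p)$ on the simplex spanned by $\{x\}\times\{v,v'\}$ is
  continuous and integer-valued, so it is a constant $\alpha_x$. For the same
  reason, $\theta_y(-p)-\theta(p)$ is a constant $\beta_y$ on the simplex
  spanned by $\{u,u'\}\times\{y\}$. Evaluating both at $p=(x,y)$ gives
  $w(x,y)=\alpha_x-\beta_y$. Hence the walk $u,y,u'$ has weight
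  $w(u,y)-w(u',y)=\alpha_u-\alpha_{u'}$ for both choices of $y$.
\end{proof}

\subsection{Weights on powers of an odd cycle}

\begin{lemma}\label{lem:linear}
  Let $k\geq3$ be odd, and fix an $M$-weighting of $\rel C_k^A$. For
  $\eps\in\{\pm1\}^A$, let $D(\eps)$ be the weight of the closed walk
  $0,\eps,2\eps,\dots,k\eps=0$. Then
  \[
    D(\eps)=\sum_{a\in A}c_a\,\eps(a)
  \]
  for some integers $c_a$, of which at least one and at most $kM$ are
  non-zero.
\end{lemma}

\begin{proof}
  As a sum of $k$ edge weights, $D(\eps)$ is odd and at most $kM$. The walk for
  $-\eps$ is the reverse of the walk for $\eps$, so $D(-\eps)=-D(\eps)$.

  Describe a walk from $0$ by its sequence of steps. Replacing two consecutive
  steps by two steps with the same sum moves only the vertex between them, so
  by (W2) it preserves the weight. In particular, the steps may be permuted.
  Now $D(\eps)+D(\delta)$ is the weight of $k$ steps $\eps$ followed by $k$
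  steps $\delta$. It therefore equals the weight of
  $\eps,\delta,\eps,\delta,\dots,\eps,\delta$, which by the same rule depends
  only on $\eps+\delta$. Substituting $-\delta$ for $\delta$, we see that
  $D(\eps)-D(\delta)$ depends only on $\eps-\delta$.

  Thus switching the sign at $a$ from $-1$ to $+1$ adds to $D$ an amount that
  does not depend on the other signs. This amount is a difference of two odd
  integers; call it $2c_a$. Passing from $-\eps$ to $\eps$ one coordinate at a
  time gives
  \[
    2D(\eps)=D(\eps)-D(-\eps)=\sum_{a\in A}2c_a\,\eps(a).
  \]
  Some $c_a$ is non-zero because $D(\eps)$ is odd. Choosing $\eps$ with
  $c_a\eps(a)\geq0$ for all $a$ gives $\sum_a\size{c_a}=D(\eps)\leq kM$.
\end{proof}

\section{Lists}\label{sec:lists}

Throughout this section $\rel X$ is a loopless graph. For $S\subseteq V(X)$,
let $A_S$ be the set of proper 3-colourings of the subgraph induced by $S$. In
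particular, $A_\emptyset$ consists of the empty colouring.

\subsection{From lists to a colouring}

\begin{lemma}\label{lem:lists}
  Let $N\geq 1$ be an integer. Suppose that each $S\subseteq V(X)$ with
  $\size S\leq 2N$ is given a list $L_S\subseteq A_S$ such that
  \begin{enumerate}
    \item $1\leq\size{L_S}\leq N$, and
    \item if $S\subseteq T$, then every member of $L_S$ extends to a member of
      $L_T$.
  \end{enumerate}
  Then $\rel X$ is 3-colourable.
\end{lemma}

\begin{proof}
  Among the sets $S$ with $\size S\leq2\size{L_S}-2$, which include
  $\emptyset$, choose one with $\size{L_S}$ largest. Let $T$ be obtained from
  $S$ by adding at most two vertices. Then $\size T\leq2\size{L_S}\leq2N$, so
  $L_T$ is defined. Moreover $\size{L_T}\leq\size{L_S}$, since otherwise
  $\size T\leq2\size{L_T}-2$ and $T$ would have been a better choice. Each
  member of $L_S$ has an extension in $L_T$, and different members have
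  different extensions. Hence each has \emph{exactly one}.

  Fix $a\in L_S$, and for each such $T$ let $a_T$ be its unique extension in
  $L_T$. Give each vertex $v$ the colour $a_{S\cup\{v\}}(v)$. Consider an edge
  $(u,v)$, and let $T=S\cup\{u,v\}$. By (2), $a_{S\cup\{u\}}$ extends to a
  member of $L_T$. That member extends $a$, so it is $a_T$. Thus $u$ has colour
  $a_T(u)$, and likewise $v$ has colour $a_T(v)$. These colours differ because
  $a_T$ is proper.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:weights}}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
  We reduce from 3-colouring. Let $\rel X$ be the input and put $N=kM$. Below,
  $S$ and $T$ range over the subsets of $V(X)$ of size at most $2N$. If some
  $A_S$ is empty, then $\rel X$ is not 3-colourable, and we output a single
  vertex with a loop.

  Otherwise, take the disjoint union of the graphs $\rel C_k^{A_S}$ over all
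  $S$. For each pair $S\subseteq T$, with restriction map
  $\rho\colon A_T\to A_S$, identify every vertex $x$ of $\rel C_k^{A_S}$ with
  the vertex $x\circ\rho$ of $\rel C_k^{A_T}$. Output the resulting graph
  $\rel I$. It is glued from polynomially many graphs of bounded size, so it
  can be computed in polynomial time.\footnote{By completeness, loops appear in
  the output only when $\rel X$ is not 3-colourable. If loopless instances are
  wanted, replace such an output by $\rel K_4$. This graph has no weighting: by
  (W2), the closed walks around the triangles $123$, $143$, $243$, $213$ would
  all have the same odd weight, yet the last is the reverse of the first.}

  \emph{Completeness.} Let $\phi$ be a 3-colouring of $\rel X$. For each $S$,
  the evaluation $x\mapsto x(\phi|_S)$ is a homomorphism
  $\rel C_k^{A_S}\to\rel C_k$. These maps agree on identified vertices, since
  $(x\circ\rho)(\phi|_T)=x(\phi|_S)$. Hence $\rel I\to\rel C_k$.

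  \emph{Soundness.} Suppose that $\rel I$ has an $M$-weighting, and pull it
  back to each $\rel C_k^{A_S}$. Let $D_S$ be the linear function from
  Lemma~\ref{lem:linear}, and let $L_S\subseteq A_S$ be the set of coordinates
  with a non-zero coefficient. Then $1\leq\size{L_S}\leq N$. For $S\subseteq T$
  and $\eps\in\{\pm1\}^{A_S}$, each vertex $j\eps$ is identified with
  $j(\eps\circ\rho)$. So the closed walks for $\eps$ and $\eps\circ\rho$ are the
  same walk in $\rel I$, and
  \begin{equation}\label{eq:minor}
    D_S(\eps)=D_T(\eps\circ\rho).
  \end{equation}
  If some $a\in L_S$ were outside $\rho(L_T)$, then switching the sign
  $\eps(a)$ would change the left-hand side but not the right-hand side. Hence
  every member of $L_S$ extends to a member of $L_T$, and $\rel X$ is
  3-colourable by Lemma~\ref{lem:lists}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The graph $\rel H$ contains a cycle of some odd length $k\geq3$, and $\rel G$
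  has an $M$-weighting by Lemma~\ref{lem:weighting}. A graph that maps to
  $\rel C_k$ maps to $\rel H$. A graph with no $M$-weighting does not map to
  $\rel G$, since weightings pull back. Now apply Theorem~\ref{thm:weights}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:examples}}

By Theorem~\ref{thm:weights}, it suffices to give each target a $1$-weighting.
Number its vertices (for $\rel K_{p/q}$, as in the definition). Let $w(u,v)=1$
if $u<v$, and $w(u,v)=-1$ if $u>v$. Then (W1) holds, and (W2) is automatic when
$u=u'$ or $v=v'$. In the remaining case, (W2) says that the 4-cycle
$u,v,u',v'$ has weight zero.

A square-free graph has no 4-cycles. In $\rel K_{p/q}$, a 4-cycle of non-zero
weight ascends three times in a row in one of its two directions, say through
$a<b<c<d$. Then $3q\leq d-a\leq p-q$, which is impossible for $p/q<4$. \qed

\section{Conclusion}

Lemma~\ref{lem:lists} does not depend on cycles or weights. To apply it, we
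needed only non-constant functions that depend on boundedly many coordinates
and satisfy \eqref{eq:minor}. This is what the hypothesis of the bounded
essential arity criterion of \cite{BBKO21} supplies, when the reduction is run
with powers of $\rel H$ in place of powers of $\rel C_k$. The lemma can
therefore replace the PCP theorem, or the gap theorem, in other uses of that
criterion, such as the last step of \cite{AFOTW25}. It does not reprove the gap
theorem itself, whose hypothesis is weaker. It would be interesting to know
whether the obstruction theory in \cite{AFOTW25} also has a substitute as
elementary as Lemma~\ref{lem:linear}.

\begin{thebibliography}{AFOTW25}

\bibitem[AFOTW25]{AFOTW25}
S.~Avvakumov, M.~Filakovský, J.~Opršal, G.~Tasinato, and U.~Wagner.
Hardness of 4-colouring $G$-colourable graphs.
In \emph{STOC 2025}. arXiv:2504.07592.

\bibitem[AGH17]{AGH17}
P.~Austrin, V.~Guruswami, and J.~Håstad.
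$(2+\eps)$-Sat is NP-hard.
\emph{SIAM J. Comput.}, 46(5), 2017.

\bibitem[BB25]{BB25}
A.~Beikmohammadi and A.~A. Bulatov.
Discrete homotopy and promise constraint satisfaction problem.
arXiv:2512.05120, 2025.

\bibitem[BBKO21]{BBKO21}
L.~Barto, J.~Bulín, A.~Krokhin, and J.~Opršal.
Algebraic approach to promise constraint satisfaction.
\emph{J. ACM}, 68(4), 2021.

\bibitem[BG21]{BG21}
J.~Brakensiek and V.~Guruswami.
Promise constraint satisfaction: algebraic structure and a symmetric Boolean
dichotomy.
\emph{SIAM J. Comput.}, 50(6), 2021.

\bibitem[BK22]{BK22}
L.~Barto and M.~Kozik.
Combinatorial gap theorem and reductions between promise CSPs.
In \emph{SODA 2022}. arXiv:2107.09423.

\bibitem[CF96]{CF96}
R.~E. Curto and L.~A. Fialkow.
Solution of the truncated complex moment problem for flat data.
\emph{Mem. Amer. Math. Soc.}, 119(568), 1996.

\bibitem[CHJ09]{CHJ09}
L.~Cereceda, J.~van den Heuvel, and M.~Johnson.
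Mixing 3-colourings in bipartite graphs.
\emph{European J. Combin.}, 30(7), 2009.

\bibitem[GJS76]{GJS76}
M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer.
Some simplified NP-complete graph problems.
\emph{Theoret. Comput. Sci.}, 1(3), 1976.

\bibitem[GRT26]{GRT26}
V.~Guruswami, X.~Ren, and S.~Tang.
Strong inapproximability for a promise rank problem.
arXiv:2605.11545, 2026.

\bibitem[Hat02]{Hat02}
A.~Hatcher.
\emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem[HN90]{HN90}
P.~Hell and J.~Nešetřil.
On the complexity of $H$-coloring.
\emph{J. Combin. Theory Ser. B}, 48(1), 1990.

\bibitem[KO19]{KO19}
A.~Krokhin and J.~Opršal.
The complexity of 3-colouring $H$-colourable graphs.
In \emph{FOCS 2019}. arXiv:1904.03214.

\bibitem[KOWZ23]{KOWZ23}
A.~Krokhin, J.~Opršal, M.~Wrochna, and S.~Živný.
Topology and adjunction in promise constraint satisfaction.
\emph{SIAM J. Comput.}, 52(1), 2023. arXiv:2003.11351.

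\bibitem[Ope26]{Ope26}
OpenAI.
Hardness of finding large independent sets in three-colorable graphs.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[STW16]{STW16}
G.~Simons, C.~Tardif, and D.~Wehlau.
Topologically 4-chromatic graphs and signatures of odd cycles.
arXiv:1601.07856, 2016.

\bibitem[WZ20]{WZ20}
M.~Wrochna and S.~Živný.
Improved hardness for $H$-colourings of $G$-colourable graphs.
In \emph{SODA 2020}. arXiv:1907.00872.

\end{thebibliography}

\end{document}
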